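\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{lemma}{\sc Lemma}
\newtheorem*{corollary}{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}
\newtheorem{notation}{\it Notation}
\newtheorem{definition}{\sc Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[Generators of quasimodular forms]{Generators of quasimodular forms for a cocompact group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a cocompact Fuchsian group, Ouled Azaiez found a minimal system of generators of the ring of quasimodular forms and deduced that this ring is not finitely generated. We prove his theorem using only the leading coefficient of the transformation law and the residue theorem. Neither almost holomorphic forms nor the action of $\mathfrak{sl}_2$ is needed. We also give a short proof of his embedding of this ring in a finitely generated differential ring of quadratic growth.
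\end{abstract}
\maketitle

\section{Introduction}

The quasimodular forms of Kaneko and Zagier \cite{KZ} for $\mathrm{PSL}(2,\mathbb Z)$ are the polynomials in $E_2$, $E_4$ and $E_6$. Ouled Azaiez showed that a cocompact group behaves differently: new generators are needed in every large even weight, and they can be taken to be the derivatives of a fixed finite set of modular forms \cite[Theorem 5 and its corollary]{OA}.

His proof first identifies quasimodular forms with modular stacks and with almost holomorphic forms. It then constructs an $\mathfrak{sl}_2$-triple $(D,H,\delta)$, computes $\delta^nD^n$ in the enveloping algebra, and combines this with Stokes's formula to obtain a direct sum decomposition. Finally it eliminates the terms of a possible relation one at a time. Parts of this preparation are treated again in \cite{Ze}, \cite[\S12]{NSZ} and \cite{Zu}, but we know of no other proof of the theorem itself. The proof below does without the two identifications, the Lie algebra, the integration and the directness of the decomposition.

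In the second section we derive from the definition the rules obeyed by the coefficients of a quasimodular form. In the third section we observe that the quotient of the two highest coefficients must have a pole, so that the highest one has positive weight. The main result follows in the fourth section (Theorem~\ref{main} and its corollary). The last section, which is not needed for that result, proves the embedding theorem \cite[Theorem 10 and its corollary]{OA}. There Hilbert's basis theorem replaces the original study of plane semigroups and of an increasing chain of rings (Theorem~\ref{finite}). No result of \cite{OA} is assumed. The ideas borrowed from it and from other sources are identified in the remarks.

\section{Coefficients of quasimodular forms}

Throughout, $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ is discrete and cocompact, possibly with torsion, $\HH$ is the upper half plane, and $D=d/dz$. Weights are even integers, since forms of odd weight vanish. For $\gamma=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ put
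\[
(f|_k\gamma)(z)=(cz+d)^{-k}f(\gamma z),\qquad
t_\gamma(z)=\frac{c}{cz+d}=\frac1{z-\gamma^{-1}\infty}.
\]

\begin{definition}
A holomorphic function $f$ on $\HH$ is \emph{quasimodular of weight $k$} if there is a polynomial $P_f(z,T)=\sum_j f_j(z)T^j$ in $T$ such that
\begin{equation}\label{def}
(f|_k\gamma)(z)=P_f(z,t_\gamma(z))\qquad(\gamma\in\Gamma,\ z\in\HH).
\end{equation}
We call the $f_j$ the \emph{coefficients} of $f$. For $f\ne0$, the degree $p$ of $P_f$ is the \emph{depth}, and $f_p$ is the \emph{leading coefficient}. The form is \emph{modular} if $P_f=f$. As there are no cusps, no growth condition is required.
\end{definition}

The orbit $\Gamma\infty$ is infinite, because $\Gamma$ is not elementary. So for each $z$ the numbers $t_\gamma(z)$ take infinitely many values, and $P_f$ is unique. Lagrange interpolation in \eqref{def}, using $p+1$ elements $\gamma$ with distinct $\gamma^{-1}\infty$, shows that the $f_j$ are holomorphic. Clearly $f_0=f$, the polynomial $P_f$ is linear in $f$, and
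\begin{equation}\label{product}
P_{fg}=P_fP_g.
\end{equation}

\begin{notation}
As in \cite{OA}, $M_k\subset\tM_k$ are the spaces of modular and quasimodular forms of weight $k$. Their direct sums over $k\ge0$ are the graded rings $M_*\subset\tM_*$, and their direct sums over $k>0$ are the ideals $I\subset M_*$ and $\tI\subset\tM_*$. We write $(w)_p=w(w+1)\cdots(w+p-1)$, with $(w)_0=1$.
\end{notation}

\begin{proposition}\label{rules}
Let $f\in\tM_k$.

{\rm(i)} Each $f_j$ lies in $\tM_{k-2j}$, and $f_j|_{k-2j}\gamma=\sum_{n\ge j}\binom nj f_n\,t_\gamma^{\,n-j}$. In particular the leading coefficient is modular.

{\rm(ii)} We have $Df\in\tM_{k+2}$. If $h\in M_w$ is nonzero and $w>0$, then $D^ph$ has depth $p$ and leading coefficient $(w)_p\,h$.
\end{proposition}

\begin{proof}
(i) Fix $z$ and $\gamma$. For $\beta\in\Gamma$, the logarithmic derivative of the cocycle relation for $cz+d$ gives $t_{\beta\gamma}=t_\beta|_2\gamma+t_\gamma$. The identity $(f|_k\beta)|_k\gamma=f|_k\beta\gamma$ therefore says that
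\[
\sum_j(f_j|_{k-2j}\gamma)(z)\,T^j=\sum_n f_n(z)\,(T+t_\gamma(z))^n
\]
for $T=(t_\beta|_2\gamma)(z)$. These are infinitely many values of $T$, so we may compare coefficients.

(ii) Differentiating \eqref{def} and using $t_\gamma'=-t_\gamma^2$ gives
\begin{equation}\label{derivative}
f'|_{k+2}\gamma=(f|_k\gamma)'+k\,t_\gamma\,(f|_k\gamma)
=\sum_j\bigl(f_j'\,t_\gamma^{\,j}+(k-j)f_j\,t_\gamma^{\,j+1}\bigr).
\end{equation}
So $Df\in\tM_{k+2}$. The second assertion follows by induction on $p$: for $f=D^ph$ we have $k=w+2p$, and the leading coefficient is multiplied by $k-p=w+p$.
\end{proof}

\begin{remark}
These rules are standard. See \cite[Lemme 119]{MR} and \cite[Lemma 1.1]{Ze} for (i), \cite[Proposition 1]{OA} for \eqref{derivative}, and \cite{CL} for the use of polynomials.
\end{remark}

\section{The depth in the cocompact case}

Let $X$ be the compact Riemann surface $\Gamma\backslash\HH$. For $x\in X$, let $e_x$ be the order of the stabilizer of a point of $\HH$ above $x$. For a function on $\HH$, the symbols $\ord_x$ and $\Res_x$ mean its order and its residue at such a point.

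We use two classical facts about ordinary modular forms (see \cite[Chapter 2]{Sh} and \cite{VZ}). The algebra $M_*$ is finitely generated, with $M_0=\C$ and $I\neq0$. Every nonzero $h\in M_w$ satisfies the valence formula
\begin{equation}\label{valence}
\sum_{x\in X}\frac{\ord_x h}{e_x}=w\kappa,\qquad
\kappa=\frac{\mathrm{Vol}(\Gamma\backslash\HH)}{4\pi}>0.
\end{equation}

\begin{definition}
A \emph{connection} is a meromorphic function $\phi$ on $\HH$ with $\phi|_2\gamma=\phi+t_\gamma$ for all $\gamma\in\Gamma$.
\end{definition}

Since $t_\gamma$ is holomorphic on $\HH$, the residues and the orders of the poles of a connection are constant along orbits.

\begin{lemma}
Every connection $\phi$ satisfies $\sum_{x\in X}\Res_x(\phi)/e_x=\kappa$. In particular, it has a pole.
\end{lemma}

\begin{proof}
Take a nonzero $h\in M_w$ with $w>0$. Then $\psi=h'/(wh)$ is a connection by \eqref{derivative}, and for $\psi$ the formula is \eqref{valence}. The form $(\phi-\psi)\,dz$ is invariant, so it descends to a meromorphic differential on $X$. The residues of this differential are the numbers $\Res_x(\phi-\psi)/e_x$, and their sum is zero.
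\end{proof}

\begin{proposition}\label{depth}
If $f\in\tM_k$ has depth $p\ge1$, then $k>2p$. Hence $\tM_0=\C$, and all the coefficients of a form of positive weight lie in $\tI$.
\end{proposition}

\begin{proof}
By Proposition~\ref{rules}(i), $f_p\in M_{k-2p}$ and
\[
f_{p-1}|_{k-2p+2}\gamma=f_{p-1}+pf_p\,t_\gamma .
\]
Thus $f_{p-1}/(pf_p)$ is a connection. It has a pole, so $f_p$ has a zero, and \eqref{valence} gives $k-2p>0$.
\end{proof}

\begin{remark}
The lemma is the classical residue formula for a connection on a line bundle. It expresses the obstruction to holomorphic connections studied in \cite{At}, which Zuevsky \cite{Zu} uses to prove $\tM_2=M_2$ in genus at least $2$. In \cite[Theorems 4 and 9]{OA}, this equality and the value of the residue come from Stokes's formula.
\end{remark}

\section{Generators of the ring of quasimodular forms}

Put $\epsilon=\dim_\C I/(I\cap\tI^2)$. This number is at most $\dim_\C I/I^2$, so it is finite.

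\begin{theorem}[Ouled Azaiez]\label{main}
Let $A_1,\dots,A_\epsilon\in I$ be homogeneous, of weights $w_1,\dots,w_\epsilon$, and linearly independent modulo $\tI^2$. For every even $k\ge0$, the classes of the forms
\[
D^{(k-w_i)/2}A_i\qquad(w_i\le k)
\]
are a basis of $(\tI/\tI^2)_k$.
\end{theorem}

\begin{proof}
We may assume $k>0$. Write $n_i=(k-w_i)/2$.

\emph{The classes are independent.} By \eqref{product} and Proposition~\ref{depth}, every coefficient of a homogeneous element of $\tI^2$ lies in $\tI^2$. Let $f=\sum\lambda_iD^{n_i}A_i$ with the $\lambda_i$ not all zero, and let $p$ be the largest $n_i$ with $\lambda_i\ne0$. By Proposition~\ref{rules}(ii),
\[
f_p=(k-2p)_p\sum_{n_i=p}\lambda_iA_i .
\]
Here $k-2p>0$, so $f_p\notin\tI^2$ by the choice of the $A_i$. Hence $f\notin\tI^2$.

\emph{The classes span.} Let $f\in\tM_k$ have depth $p$. Its leading coefficient $f_p$ is modular, of weight $k-2p>0$ by Proposition~\ref{depth}. By Proposition~\ref{rules}(ii), the form $f-D^pf_p/(k-2p)_p$ is zero or has smaller depth. Induction on $p$ gives
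\begin{equation}\label{span}
\tM_k=\sum_{0\le j<k/2}D^jM_{k-2j}.
\end{equation}
Each element of $M_{k-2j}$ is congruent modulo $\tI^2$ to a combination of the $A_i$ of weight $k-2j$. We may apply $D^j$ to this congruence, since $D\tI^2\subset\tI^2$ by the Leibniz rule.
\end{proof}

\begin{corollary}
We have $\epsilon\ge1$, and $\dim_\C(\tI/\tI^2)_k=\epsilon$ for every even $k\ge\max_iw_i$. The algebra $\tM_*$ is not finitely generated.
\end{corollary}

\begin{proof}
A nonzero homogeneous element of $\tI$ of least weight is not in $\tI^2$, so the theorem forces $\epsilon\ge1$. The theorem also gives the dimension. Thus $\tI/\tI^2$ is infinite dimensional, whereas finitely many generators of $\tM_*$, which could be taken in $\tI$, would span it.
\end{proof}

\begin{remark}
The induction giving \eqref{span} is the usual one; see \cite[Proposition 5]{OA} and \cite[\S5.3]{Za2}. The fact that $\tI^2$ contains the coefficients of its elements corresponds to the inclusion $\delta(\tI^2)\subset\tI^2$ observed in \cite{OA}. Reading off the single coefficient $f_p$ replaces both the computation of $\delta^nD^n$ and the successive elimination used there.
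\end{remark}

\section{Embedding in a finitely generated differential ring}

Fix any point $x_0\in X$.

\begin{proposition}
There is a connection whose poles are simple and lie above $x_0$.
\end{proposition}

\begin{proof}
The connection $\psi=h'/(wh)$ used in the lemma has simple poles. On a compact Riemann surface, finitely many prescribed residues with sum zero are realized by a differential with at most simple poles. Choose such a differential with residue $\Res_x(\psi)/e_x$ at each $x\ne x_0$, the residue at $x_0$ making the sum zero. If $u(z)\,dz$ is its pullback to $\HH$, then $\psi-u$ is the required connection.
\end{proof}

Now let $\phi$ be any connection with poles only above $x_0$, of any order. Following \cite{Za1} and \cite{OA}, put
\[
\omega=\phi'-\phi^2,\qquad D_\phi f=f'-k\phi f,
\]
where $f$ is a meromorphic modular form of weight $k$. The computation \eqref{derivative} gives $\phi'|_4\gamma=\phi'+2\phi t_\gamma+t_\gamma^2$ and $f'|_{k+2}\gamma=f'+kft_\gamma$. Hence $\omega$ and $D_\phi f$ are meromorphic modular forms of weights $4$ and $k+2$. The operator $D_\phi$ is a derivation. Let $R$ be the smallest graded algebra of meromorphic modular forms that contains $M_*$ and $\omega$ and is stable under $D_\phi$.

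\begin{theorem}\label{finite}
There is a homogeneous $h\in I$ such that $R$ is a finitely generated module over $\C[h,\omega]$. Consequently, if $F_1,\dots,F_d$ are homogeneous generators of $M_*$, then for some $N$ the forms $D_\phi^jF_i$ and $D_\phi^j\omega$ with $0\le j\le N$ generate the algebra $R$.
\end{theorem}

\begin{proof}
Let $m$ be the order of the poles of $\phi$; by the lemma, $m\ge1$. The poles of $\omega$ have order exactly $2m$. This is clear if $m>1$. If $m=1$, the lemma shows that $\phi$ has residue $r=e_{x_0}\kappa>0$, and the leading Laurent coefficient of $\omega$ is $-r-r^2\ne0$.

For $k\ge0$, let $B_k$ be the space of meromorphic modular forms of weight $k$ whose poles lie above $x_0$ and have order at most $mk/2$. The algebra $B=\bigoplus B_k$ contains $M_*$ and $\omega$. It is stable under $D_\phi$, which raises the order of a pole by at most $m$. So $R\subset B$. As $\C[h,\omega]$ is Noetherian for every $h$, it suffices to find $h$ such that $B$ is a finite module over this ring.

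Let $g$ be the genus of $X$ and $K$ a canonical divisor, and put
\[
E_0=K+\sum_x\Bigl(1-\frac1{e_x}\Bigr)x,\qquad E=E_0+\frac m{e_{x_0}}\,x_0,
\]
so that $\deg E>\deg E_0=2\kappa$. A meromorphic modular form $f$ of weight $k$ defines a $(k/2)$-fold differential $f\,dz^{k/2}$ on $X$, whose order $\nu_x$ at $x$ satisfies $\ord_xf=e_x\nu_x+\frac k2(e_x-1)$. Therefore
\[
M_k\simeq H^0\bigl(X,\lfloor\tfrac k2E_0\rfloor\bigr),\qquad
B_k\simeq H^0\bigl(X,\lfloor\tfrac k2E\rfloor\bigr).
\]
Choose $w>0$ with $w/2$ divisible by every $e_x$ and with $w\kappa\ge2g$. The divisor $\frac w2E_0$ is integral of degree at least $2g$, so it has no base point. Since $\omega$ has finitely many zeros modulo $\Gamma$, some nonzero $h\in M_w$ vanishes at none of them. The divisor $\frac w2E$ is also integral, so by Riemann--Roch the dimension of
\[
C_k=B_k/hB_{k-w}
\]
equals $\frac w2\deg E$ for all large $k$.

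For $k\ge w$, multiplication by $\omega$ is an injection $C_k\to C_{k+4}$. Indeed, suppose that $\omega u=hv$ with $u\in B_k$ and $v\in B_{k+4-w}$. The form $u/h=v/\omega$ has no pole away from $x_0$, because $h$ and $\omega$ have no common zero. Above $x_0$ its pole has order at most $m(k+4-w)/2-2m=m(k-w)/2$. So $u\in hB_{k-w}$.

For large $k$ the two spaces have the same dimension, so this injection is onto:
\[
B_{k+4}=\omega B_k+hB_{k+4-w}.
\]
Thus finitely many of the finite dimensional spaces $B_k$ generate $B$ over $\C[h,\omega]$, which proves the first assertion.

It follows that $R$ is a finitely generated algebra. By the Leibniz rule it is generated by all the $D_\phi^jF_i$ and $D_\phi^j\omega$ with $j\ge0$, so finitely many of them suffice.
\end{proof}

\begin{remark}
The second assertion is \cite[Theorem 10]{OA}, with the derivatives of order $0$ included among the generators, as they are in its proof and its corollary. That a ring of sections on a curve is finite over two sections with no common zero is a standard principle. What makes it applicable here is that $\omega$ has exactly the largest pole allowed in $B_4$.
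\end{remark}

\begin{corollary}
The ring $\tR=R[\phi]$ of meromorphic quasimodular forms is finitely generated, is stable under $D$ and contains $\tM_*$. Moreover $\dim_\C\tR_k=O(k^2)$.
\end{corollary}

\begin{proof}
Stability follows from $D\phi=\omega+\phi^2$ and from $Df=D_\phi f+k\phi f$ for $f\in R_k$. Since $\tR$ contains $M_*$, it contains $\tM_*$ by \eqref{span}. Finally, $\tR$ is a finite graded module over $\C[h,\omega,\phi]$, and there are $O(k^2)$ monomials of weight $k$ in $h$, $\omega$ and $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{At} M. F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem{CL} Y. Choie and M. H. Lee, \emph{Quasimodular forms, Jacobi-like forms, and pseudodifferential operators}, arXiv:1007.4823.

\bibitem{KZ} M. Kaneko and D. Zagier, \emph{A generalized Jacobi theta function and quasimodular forms}, in The Moduli Space of Curves, Progr. Math. 129, Birkh\"auser, 1995, 165--172.

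\bibitem{MR} F. Martin and E. Royer, \emph{Formes modulaires et p\'eriodes}, in Formes modulaires et transcendance, S\'emin. Congr. 12, Soc. Math. France, 2005, 1--117.

\bibitem{NSZ} K. Nagatomo, Y. Sakai and D. Zagier, \emph{Modular linear differential operators and generalized Rankin--Cohen brackets}, arXiv:2210.10686.

\bibitem{OA} N. Ouled Azaiez, \emph{The ring of quasimodular forms for a cocompact group}, J. Number Theory \textbf{128} (2008), 1966--1988. Statement numbers refer to arXiv:math/0603268.

\bibitem{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press, 1971.

\bibitem{VZ} J. Voight and D. Zureick-Brown, \emph{The canonical ring of a stacky curve}, Mem. Amer. Math. Soc. \textbf{277} (2022), no. 1362.

\bibitem{Za1} D. Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994), 57--75.

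\bibitem{Za2} D. Zagier, \emph{Elliptic modular forms and their applications}, in The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\bibitem{Ze} S. Zemel, \emph{On quasi-modular forms, almost holomorphic modular forms, and the vector-valued modular forms of Shimura}, Ramanujan J. \textbf{37} (2015), 165--180. Statement numbers refer to arXiv:1307.1997.

\bibitem{Zu} A. Zuevsky, \emph{Vertex operator algebra bundles on Riemann surfaces of higher genus and automorphic forms for Fuchsian groups}, arXiv:2607.10483.

\end{thebibliography}

\end{document}
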